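\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\title[The Leray-Serre spectral sequence of a fibered Lagrangian]{A short proof of convergence for the Leray-Serre spectral sequence of a fibered Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
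We give a short proof of Schultz's theorem that the Floer cohomology of a fibered Lagrangian is the limit of a spectral sequence whose second page is the family Floer cohomology of the fibers. After a change of Novikov variable, convergence follows from Cramer's rule and one Weierstrass division. The coefficient ring depends on a small parameter $\epsilon$. We prove the theorem for all sufficiently small $\epsilon$, and we show on a product of circles that the required smallness has to depend on the local system.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lagrangian Floer cohomology is often computed by filtering its chain complex by energy, as in Oh \cite{Oh} and Fukaya-Oh-Ohta-Ono \cite{FOOO}. In a symplectic fiber bundle one can filter by the energy in the base alone, and expect a spectral sequence of Leray-Serre type (cf.\ Oancea \cite{Oan} for symplectic cohomology). Schultz \cite{Sch} obtains such a sequence for a single fibered Lagrangian. The filtration is unbounded and the coefficient ring is not Noetherian, so the difficulty is convergence. In this paper we settle it by linear algebra.

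We recall the setting of \cite{Sch}. A \emph{symplectic Mori fibration} is a bundle of compact symplectic manifolds
$$(F,\omega_F)\to (E,\,a_H+K\pi^*\omega_B)\xrightarrow{\pi}(B,\omega_B)$$
with monotone fiber and rational base. Here $a_H$ is the minimal coupling form of a Hamiltonian connection \cite{GLS} and $K$ is large. A \emph{fibered Lagrangian} is a relatively spin Lagrangian subbundle $L_F\to L\to L_B$, where $L_B$ is rational and $L_F$ has minimal Maslov index at least $2$. The coefficient ring is
\begin{align*}
\Lambda^2=\Lambda^2_\epsilon:=\Big\{\sum c_{\xi\eta}\,q^\xi r^\eta\ \Big|\ &c_{\xi\eta}\in\C,\ \xi\ge0,\ (1-\epsilon)\xi+\eta\ge0,\\
&\text{finitely many terms with }\xi+\eta\le N\text{ for each }N\Big\}.
\end{align*}
The parameter $\epsilon\in(0,1)$ is auxiliary, and the ring grows as $\epsilon$ decreases.

By \emph{Floer data} we mean the choices in the hypotheses of \cite[Theorem 8.4]{Sch}:
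\begin{itemize}
\item a stabilizing divisor for $L_B$ of large enough degree, and a fibered, regular, coherent, stabilized perturbation datum;
\item a rank one local system $\rho$ and a weak Maurer-Cartan solution $mc$.
\end{itemize}
We keep the standing assumption of \cite[Section 8]{Sch} that the base energies and the exponents of $q$ in $\rho$ and $mc$ generate a discrete group $\lambda\Z$, with $\lambda>0$.

The module $CF(L,\Lambda^2)$ is free on the finitely many critical points of a Morse function on $L$. Its differential $\delta=\mu^1_{mc}$ counts pearly trajectories $u$ with insertions of $mc$, weighted by
$$\mathrm{Hol}_\rho(u)\,q^{K\int(\pi\circ u)^*\omega_B}\,r^{\int u^*a_H}.$$
Its cohomology is $HF=HF(L,\Lambda^2,mc)$. For this to make sense, the counts, $\rho$ and $mc$ must have coefficients in one of the rings above. We let $\epsilon_0$ be a value of the parameter for which they do, and say that the data are \emph{defined over} $\Lambda^2_{\epsilon_0}$. They are then defined over $\Lambda^2_\epsilon$ for every $\epsilon\le\epsilon_0$.

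Fix a step $0<\alpha\le\lambda$. Let $\F^k$ consist of the chains of $q$-valuation at least $k\alpha$, and let $\E^k_p$ be the associated spectral sequence. The \emph{vertical differential} $\delta_1$ is the part of $\delta$ of $q$-degree zero. It counts the trajectories of zero base energy, with $\rho$ and $mc$ replaced by their parts of $q$-degree zero. Its cohomology is the \emph{family Floer cohomology} $HF(L_F,E|_{L_B},\Lambda^2)$.

\begin{theorem}[cf.\ {\cite[Theorem 8.4]{Sch}}]\label{main}
Let $L$ be a fibered Lagrangian in a symplectic Mori fibration, with Floer data defined over $\Lambda^2_{\epsilon_0}$. For every $0<\epsilon<\epsilon_0$, the following hold over $\Lambda^2=\Lambda^2_\epsilon$.
\begin{enumerate}
\item \emph{(Second page)} We have $\delta_1^2=0$ and $\prod_k\E_2^k\cong HF(L_F,E|_{L_B},\Lambda^2)$.
\item \emph{(Degeneration)} The spectral sequence is stationary from some finite page on, uniformly in $k$.
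\item \emph{(Convergence)} We have $\E^k_\infty\cong\F^kHF/\F^{k+1}HF$, and the natural map $HF\to\varprojlim HF/\F^kHF$ is an isomorphism.
\end{enumerate}
\end{theorem}

In \cite{Sch} the parameter $\epsilon$ is only required to be small enough (see Lemma 8.3 there). Theorem \ref{main} is the theorem of \cite{Sch} with this requirement made explicit, and it puts no new condition on the geometry, on $\rho$ or on $mc$. One could instead read the original as freezing $\epsilon$ first and then allowing arbitrary $\rho$ and $mc$ over $\Lambda^2_\epsilon$. That is the endpoint $\epsilon=\epsilon_0$, where the statement is false; see subsection \ref{example}.

We make a few remarks on the proof and its sources. The Floer complex is an input to the theorem, here as in \cite{Sch}, and we do not revisit its construction. We use only that $\delta$ is a finite square matrix over $\Lambda^2_{\epsilon_0}$, that $\delta^2=0$, and that the exponents of $q$ lie in $\lambda\Z$. Any field may replace $\C$ in the proof.

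The argument in \cite{Sch} has three parts. An inverse limit is computed to show that the filtration is complete. An inclusion of Artin-Rees type,
\begin{equation}\label{AR}
\im\delta\cap\F^{k+c}\subset\delta(\F^k)\qquad\text{for some $c$ and all $k$},
\end{equation}
is derived by following cancellations among leading terms. Finally the Complete Convergence Theorem \cite[5.5.10]{Wei} is applied. The idea of aiming at \eqref{AR} comes from \cite[Proposition 6.3.9]{FOOO}, and we keep it; see Usher \cite{Ush} for a related approximation theorem. We also keep the parameter $\epsilon$, for which \cite{Sch} credits Sheridan.

Our proof of \eqref{AR} is different. A change of variable makes completeness evident and turns $\delta$ into a matrix of power series over a valuation ring. Cramer's rule, applied at a minor of least valuation, replaces this matrix by one whose cokernel is finitely generated over the valuation ring itself. For such a cokernel the required bound is a short lemma. The limit of the spectral sequence can then be read off with no convergence theorem.

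The tools are classical. The passage from bounded torsion to an Artin-Rees property, and the splitting of torsion over a valuation ring, are standard in formal geometry; see Fujiwara-Kato \cite[Chapter 0]{FK}. The closest algebraic result we know is due to Lombardi-Schuster-Yengui \cite{LSY}: a finitely generated ideal of polynomials in one variable over a one-dimensional valuation domain has a finitely generated ideal of leading terms. None of these results is assumed below.

\subsection{Example: Failure of convergence at the endpoint}\label{example}
When $\epsilon=\epsilon_0$, part (1) of Theorem \ref{main} still holds, and the spectral sequence converges conditionally in the sense of Boardman \cite{Boa}; see Remark \ref{endpoint}. Convergence in the usual sense can fail.

\begin{proposition}\label{counter}
Let $\epsilon=\epsilon_0\in(0,1)$ be arbitrary. Let $E=\mathbb{T}^2\times(S^2)^6\to\mathbb{T}^2$, and let $L$ be the product of a meridian and six equators. There are Floer data over $\Lambda^2$, with $mc=0$, for which
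\begin{enumerate}
\item[(a)] $\bigcap_k\F^kHF\neq0$, and
\item[(b)] the natural map $\F^0HF/\F^1HF\to\E^0_\infty$ is not surjective.
\end{enumerate}
\end{proposition}

In particular \eqref{AR}, which is \cite[Proposition 8.5]{Sch}, does not follow merely from the fact that the entries of $\delta$ lie in $\Lambda^2$. The example is built on an ideal of the kind used to show that power series rings over valuation rings are not coherent, by Anderson-Watkins \cite{AW} and Jones \cite{Jon}; see also \cite{Ked,AJW}. It is not needed for Theorem \ref{main}.

\subsection{Outline}
In section \ref{coefficients} we change variables. Section \ref{linear} contains the linear algebra, and in section \ref{spectral} we deduce Theorem \ref{main}. The example is worked out in section \ref{examplesection}.

\section{The Floer complex as a matrix of power series}\label{coefficients}

Put $z:=q\,r^{\epsilon-1}$. Then $q^\xi r^\eta=z^\xi r^\beta$ with $\beta=(1-\epsilon)\xi+\eta$, and $\xi+\eta=\epsilon\xi+\beta$. Hence
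$$\Lambda^2=\Big\{\sum c_{\xi\beta}\,z^\xi r^\beta\ \Big|\ \xi,\beta\ge0,\text{ finitely many terms with }\xi+\beta\le N\text{ for each }N\Big\}.$$
From now on, exponents refer to the variables $z$ and $r$.

Write $C:=CF(L,\Lambda^2)=(\Lambda^2)^n$. We have $\F^k=z^{k\alpha}C$ for $k\ge0$, and we set $\F^k=C$ for $k<0$. Let $C_k$ consist of the chains whose $z$-exponents lie in $[k\alpha,(k+1)\alpha)$. A bound on $\xi+\beta$ leaves only finitely many $k$, so
\begin{equation}\label{product}
C=\prod_{k\ge0}C_k,\qquad \F^j=\prod_{k\ge j}C_k .
\end{equation}
Thus the filtration is Hausdorff and complete.

Let $\Lambda_r\subset\Lambda^2$ be the subring of series in $r$ alone. It is a complete valuation ring: a nonzero element is $r^\beta$ times a unit, and $\beta$ is its valuation. Put $s:=z^\lambda$. The series whose $z$-exponents lie in $\lambda\Z$ form the integral domain
$$R:=\Lambda_r[[s]].$$
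The entries of $\delta$ lie in $R$.

\begin{definition}
A series $\sum_ja_js^j\in R$ is \emph{restricted} if the valuation of $a_j$ tends to infinity with $j$.
\end{definition}

Restricted series form a subring of $R$. The next lemma is the only place where we use that $\epsilon$ is strictly smaller than $\epsilon_0$.

\begin{lemma}\label{restricted}
If $\epsilon<\epsilon_0$, then the entries of $\delta$ are restricted.
\end{lemma}
\begin{proof}
A monomial $q^\xi r^\eta$ of $\Lambda^2_{\epsilon_0}$ has $\beta=(1-\epsilon)\xi+\eta\ge(\epsilon_0-\epsilon)\xi$. So the coefficient of $s^j$ in any entry has valuation at least $(\epsilon_0-\epsilon)\lambda j$.
\end{proof}

\section{Approximate solutions of linear equations}\label{linear}

We show that an approximate solution of $Px=0$ lies near an exact one when the matrix $P$ has restricted entries. The \emph{$s$-torsion} of an $R$-module is the submodule of elements killed by some power of $s$.

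\begin{lemma}\label{torsion}
Suppose that some coefficient of $g\in R$ is a unit of $\Lambda_r$. Let $M$ be a finitely generated $R$-module with $gM=0$. Then a single power of $s$ kills the $s$-torsion $T$ of $M$.
\end{lemma}
\begin{proof}
Let the first unit coefficient of $g$ be that of $s^d$. The earlier coefficients are all divisible by some $r^\kappa$ with $\kappa>0$, and the remaining terms add up to $s^d$ times a unit of $R$. Hence
\begin{equation}\label{weierstrass}
s^d\equiv r^\kappa h\pmod g\qquad\text{for some }h\in R.
\end{equation}
So every $f\in R$ is congruent modulo $g$ to $f_0+r^\kappa f_1$, where $f_0$ is a polynomial of degree less than $d$ and $f_1\in R$. Repeat this with $f_1$, and so on. The resulting series converge $r$-adically, and show that $1,s,\dots,s^{d-1}$ generate $R/(g)$ over $\Lambda_r$. (This is Weierstrass division.) Therefore $M$ is finitely generated over $\Lambda_r$.

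The quotient $M/T$ is torsion-free over $\Lambda_r$. Indeed, suppose $r^\beta y\in T$ and choose $j$ with $j\kappa\ge\beta$. By \eqref{weierstrass} we have $s^{jd}y=h^jr^{j\kappa}y\in T$, so $y\in T$.

A finitely generated torsion-free module over a valuation ring is free: a nontrivial relation, divided by its coefficient of least valuation, makes one generator redundant. So $M/T$ is free, and $T$ is a direct summand of the $\Lambda_r$-module $M$. Thus $T$ has finitely many generators, and one power of $s$ kills them all.
\end{proof}

\begin{proposition}\label{approx}
Let $P$ be an $n\times n$ matrix over $R$ with restricted entries. There is an integer $\zeta\ge0$ such that, for all $k\ge0$ and $x\in R^n$,
$$Px\in s^{k+\zeta}R^n\quad\Longrightarrow\quad x\in\ker P+s^kR^n.$$
\end{proposition}
\begin{proof}
Let $m$ be the rank of $P$ over the fraction field of $R$. We may assume $m>0$. The $m\times m$ minors of $P$ are restricted, so among all of their coefficients there is one of least valuation $\beta$. Let $A$ be an $m\times m$ submatrix whose determinant has such a coefficient, and let $P_0$ consist of the $m$ rows of $P$ that pass through $A$. Put
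$$G:=r^{-\beta}\adj(A)\,P_0,\qquad g:=r^{-\beta}\det A .$$
By Cramer's rule, each entry of $\adj(A)P_0$ is zero or, up to sign, an $m\times m$ minor of $P$. So $G$ has entries in $R$. The matrices $G$ and $P$ have the same row space over the fraction field, and hence $\ker G=\ker P$.

The columns of $G$ corresponding to $A$ form the matrix $g\cdot\mathrm{Id}$, so $g$ kills $\coker G$. Moreover $g$ has a unit coefficient. By Lemma \ref{torsion}, some $s^\zeta$ kills the $s$-torsion of $\coker G$.

Now let $Px\in s^{k+\zeta}R^n$. Then $r^\beta Gx=\adj(A)P_0x$ is divisible by $s^{k+\zeta}$, and therefore so is $Gx$. Write $Gx=s^{k+\zeta}y$. The class of $y$ in $\coker G$ is $s$-torsion, so $s^\zeta y=Gw$ for some $w\in R^n$. Then $x-s^kw\in\ker G=\ker P$.
\end{proof}

It remains to allow real exponents of $z$ in the vector $x$.

\begin{corollary}\label{real}
Proposition \ref{approx} holds for $x\in(\Lambda^2)^n$, with $(\Lambda^2)^n$ in place of $R^n$ and with the same $\zeta$.
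\end{corollary}
\begin{proof}
We may discard the terms of $x$ that are divisible by $s^{k+\zeta}$. Sort the others by their $z$-exponent modulo $\lambda$, and take out the least power of $r$ from each group:
$$x=\sum_iz^{\theta_i}r^{\beta_i}x_i,\qquad x_i\in R^n,\quad \theta_i\in[0,\lambda)\text{ distinct}.$$
The $z$-exponents of $x$ are bounded, so only finitely many $\beta_i$ lie below any bound. Multiplication by $P$ does not mix the groups, so $Px_i\in s^{k+\zeta}R^n$ for each $i$. Write $x_i=u_i+s^kw_i$ with $Pu_i=0$. The sums $u=\sum z^{\theta_i}r^{\beta_i}u_i$ and $w=\sum z^{\theta_i}r^{\beta_i}w_i$ converge in $(\Lambda^2)^n$, and $x=u+s^kw$ with $Pu=0$.
\end{proof}

\section{Leray-Serre: second page and convergence}\label{spectral}

We index the pages as in \cite{Sch}. Thus $\E^k_p=Z^k_p/B^k_p$, where
\begin{align*}
Z^k_p&=\{x\in\F^k\mid\delta x\in\F^{k+p-1}\}+\F^{k+1},\\
B^k_p&=\big(\delta(\F^{k-p+2})\cap\F^k\big)+\F^{k+1},
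\end{align*}
and $\delta$ induces the differentials $\E^k_p\to\E_p^{k+p-1}$. The limit term is $\E^k_\infty=\bigcap_pZ^k_p/\bigcup_pB^k_p$, and $\F^kHF$ is the image of $\ker\delta\cap\F^k$ in $HF$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The matrix $\delta_1$ is the image of $\delta$ under the ring homomorphism $R\to\Lambda_r$ that sets $s=0$. So $\delta_1^2=0$, and $\delta_1$ preserves each $C_k$. Since $\alpha\le\lambda$, the difference $\delta-\delta_1$ maps $\F^k$ into $\F^{k+1}$. Hence $\E^k_2=H(C_k,\delta_1)$. By \eqref{product}, the product of these groups is $H(C,\delta_1)=HF(L_F,E|_{L_B},\Lambda^2)$.

(2) By Lemma \ref{restricted}, Corollary \ref{real} applies to $P=\delta$. Choose an integer $c$ with $c\alpha\ge(\zeta+1)\lambda$. For $k\ge0$ and $j=\lceil k\alpha/\lambda\rceil$ we have $\F^{k+c}\subset s^{j+\zeta}C$ and $s^jC\subset\F^k$. Therefore
\begin{equation}\label{key}
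\delta x\in\F^{k+c}\quad\Longrightarrow\quad x\in\ker\delta+\F^k .
\end{equation}
This is trivial for $k<0$, and it is a restatement of \eqref{AR}. Let $p\ge c+2$. Applying \eqref{key} with $k+1$ and with $k-c$ in place of $k$ gives, respectively,
$$Z^k_p=(\ker\delta\cap\F^k)+\F^{k+1},\qquad B^k_p=(\im\delta\cap\F^k)+\F^{k+1}.$$
These do not depend on $p$. Every class in $\E^k_p$ is represented by a cocycle, so all the differentials vanish from page $c+2$ on.

(3) The last two formulas give
$$\E^k_\infty\cong\frac{\ker\delta\cap\F^k}{(\im\delta\cap\F^k)+(\ker\delta\cap\F^{k+1})}\cong\F^kHF/\F^{k+1}HF .$$
An element of $\varprojlim HF/\F^kHF$ is represented by cocycles $y_k$. After adjusting them successively by coboundaries we may assume $y_{k+1}-y_k\in\F^k$. By \eqref{product} they converge to a cocycle, whose class maps to the given element. So the natural map is surjective.

Suppose the class of a cocycle $y$ lies in every $\F^kHF$. Choose $x_k$ with $y-\delta x_k\in\F^k$ and $x_0=0$. Then $\delta(x_{k+1}-x_k)\in\F^k$, so by \eqref{AR} it equals $\delta w_k$ for some $w_k\in\F^{k-c}$. The sum $w=\sum_kw_k$ converges, and $y=\delta w$. So the natural map is injective.
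\end{proof}

\begin{remark}\label{endpoint}
Let $\epsilon=\epsilon_0$. The proof of (1) is unchanged, and so are the proofs of (2) and (3) whenever the entries of $\delta$ are restricted. In all cases, the chain map $(x_k)\mapsto(x_k-x_{k+1})$ on $\prod_{k\ge0}\F^k$ is bijective by \eqref{product}. Passing to cohomology gives $\varprojlim H(\F^k)=0=\varprojlim^1H(\F^k)$, which is conditional convergence to $HF$ \cite[Definition 5.10]{Boa}.
\end{remark}

\section{A product of circles}\label{examplesection}

In this section $\epsilon=\epsilon_0$. We begin with an ideal that is not closed. Put
$$f:=\sum_{j\ge1}r^{1/j}s^j,\qquad \varphi:=\sum_{1\le i<j}r^{1-1/i+1/j}s^j,\qquad I:=r\Lambda^2+f\Lambda^2 .$$

\begin{lemma}\label{notclosed}
We have $\varphi\in I+s^N\Lambda^2$ for every $N$, but $z^\theta\varphi\notin I$ for every $\theta\ge0$.
\end{lemma}
\begin{proof}
Let $h_N=\sum_{i=1}^Nr^{1-1/i}$. The monomial $r^{1-1/i+1/j}$ is divisible by $r$ exactly when $i\ge j$. Hence
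\begin{equation}\label{tail}
\varphi-fh_N\equiv\sum_{N<i<j}r^{1-1/i+1/j}s^j\pmod r .
\end{equation}
The right side is divisible by $s^N$, which proves the first claim.

For $a\in\Lambda^2$, let $\nu(a)$ be the infimum of the $r$-exponents of $a$. For $\tau>0$, the minimum of $\tau\xi+\beta$ over the terms $z^\xi r^\beta$ of a nonzero series is attained at finitely many terms, so it is additive under products. Letting $\tau\to0$ gives $\nu(ab)=\nu(a)+\nu(b)$ (cf.\ \cite[Section 2]{Jon}). Note that $\nu(f)=0$.

Suppose $z^\theta\varphi=ru+fh$. By \eqref{tail},
$$\nu(h-z^\theta h_N)=\nu\big(f\cdot(h-z^\theta h_N)\big)\ge1-\tfrac1{N+1}.$$
So $h$ contains the term $z^\theta r^{1-1/i}$ for every $i\le N$, and $N$ is arbitrary. This violates the finiteness condition in $\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Give each hemisphere area $1$ and each equator its standard spin structure, and let $\lambda$ generate the base energies. Put
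$$(c_1,c_2,c_3):=(r,f,s\varphi),\qquad y_i:=\tfrac12\Big(c_i+\sqrt{4+c_i^2}\Big).$$
The binomial series converges, so $y_i$ is a unit of $R$ with $y_i-y_i^{-1}=c_i$. Let $\rho$ have holonomy $1$ around the meridian and $y_1,y_2,y_3,-y_1,-y_2,-y_3$ around the equators.

Since $\pi_2(B,L_B)=0$, the Lagrangian $L$ is monotone and its holomorphic disks lie in fibers. So $C$ is the pearl complex of Biran-Cornea. We use a perfect Morse function, with generator $e$ in degree zero and generators $x_0,\dots,x_6$ in degree one dual to the circles. We need the following standard facts; see \cite{BC09} for the product, \cite{BC12} for signs and twisted coefficients, and \cite{CO} for the disks.
\begin{itemize}
\item The disks of Maslov index $2$ through a generic point are the twelve hemispheres, each counted with sign $+1$.
\item We have $\delta e=0$ and $\mu^0=r\sum_u\mathrm{Hol}_\rho(u)\,e$. Moreover $\delta x_i=\pm r\sum_u\langle x_i,\partial u\rangle\mathrm{Hol}_\rho(u)\,e$. Both sums run over these twelve disks.
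\item The pearl complex of a second perfect Morse function acts on $C$ by the quantum product. This action obeys the Leibniz rule, reduces to the cup product modulo $r$, and has the degree zero generator acting as the identity.
\end{itemize}

The last three holonomies were chosen so that $\mu^0=0$. Hence $mc=0$ is a Maurer-Cartan solution. After changing the signs of some generators we have $\delta x_i=a_ie$, where
$$(a_0,\dots,a_6)=(0,rc_1,rc_2,rc_3,rc_1,rc_2,rc_3).$$
Let $X_i$ be the quantum product with the copy of $x_i$ in the second complex, so that $\delta X_i+X_i\delta=a_i\cdot\mathrm{Id}$ and $X_ie=x_i$. The elements $X_{i_1}\cdots X_{i_l}e$ with $i_1<\dots<i_l$ form a basis of $C$, because they do so modulo $r$. In this basis $\delta$ is the Koszul differential of $(a_0,\dots,a_6)$. In particular, only the $x_i$ contribute to the $e$-component of a coboundary.

(a) By Lemma \ref{notclosed}, the class of $r\varphi\,e$ lies in every $\F^kHF$. If it vanished, we would have $(1-sb)\varphi\in I$ for some $b\in\Lambda^2$. Since $1-sb$ is a unit, this contradicts the lemma.

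(b) Given $N$, choose $u,h$ with $\varphi-ru-fh\in s^N\Lambda^2$. Then
$$\delta(x_3-su\,x_1-sh\,x_2)\in s^{N+1}C,$$
so $x_3\in Z^0_p$ for every $p$. Suppose that its class in $\E^0_\infty$ came from $HF$. Then $x_3+z^\alpha w$ would be a cocycle for some $w\in C$. The $e$-component of this equation gives $(1+z^\alpha b)s\varphi\in I$ for some $b\in\Lambda^2$, which again contradicts the lemma.
\end{proof}

\end{document}
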